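\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[Growth of hypercyclic functions: exact criteria]{Growth of hypercyclic functions: exact criteria for weighted Taylor shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the functions that can majorize the $L^p$-averages of a $\U_\beta$-frequently hypercyclic, or frequently hypercyclic, function for a Taylor shift with regular weights on the unit disc. The criteria hold for all $0<p\le\infty$, all non-decreasing density weights $\beta$ and all non-decreasing majorants. They extend theorems of Mouze and Munnier and close the gaps left at the critical exponent for $p=1$ and $p=\infty$. The main tool applies to every weighted shift on the disc or on the plane: the admissible growth does not depend on $p\in[2,\infty]$.
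\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be an operator on a Fr\'echet space $X$ and let $\N=\{1,2,\dots\}$. The visits of an orbit to a set $U$ are recorded by $N(x,U)=\{n\in\N:T^nx\in U\}$. The vector $x$ is \emph{hypercyclic} if this set is infinite for every non-empty open set $U$, and \emph{frequently hypercyclic} \cite{BG} if it always has positive lower density $\underline d$. Given a non-decreasing sequence $\beta=(\beta_n)$ of positive numbers, put
\[
\beta(E)=\sum_{n\in E}\beta_n,\qquad \overline d_\beta(E)=\limsup_{n\to\infty}\frac{\beta(E\cap[1,n])}{\beta([1,n])}.
\]
The vector $x$ is \emph{$\U_\beta$-frequently hypercyclic} if $\overline d_\beta(N(x,U))>0$ for every non-empty open set $U$. The sequences $\beta^\gamma=(e^{n^\gamma})$ lead from Shkarin's $\U$-frequent hypercyclicity \cite{Sh} at $\gamma=0$ to hypercyclicity at $\gamma=1$. Background on linear dynamics can be found in \cite{GP}.

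For $R\in\{1,\infty\}$, let $H(D_R)$ be the space of analytic functions on $D_R=\{|z|<R\}$, and write $\D=D_1$. A sequence $w$ of non-zero complex numbers defines the weighted shift
\[
T_w\Big(\sum_{n\ge0}a_nz^n\Big)=\sum_{n\ge0}w_{n+1}a_{n+1}z^n,
\]
which is always assumed to be continuous on $H(D_R)$. We put $W_0=1$ and $W_n=w_1\cdots w_n$. The shift on $H(\D)$ with $W_n=(n+1)^\alpha$ is denoted by $T_\alpha$. Growth is measured by
\[
M_p(f,r)=\Big(\frac1{2\pi}\int_0^{2\pi}|f(re^{it})|^p\,dt\Big)^{1/p}\quad(0<p<\infty),\qquad M_\infty(f,r)=\max_{|z|=r}|f(z)|,
\]
and we write $\|f\|_p$ for the Hardy norm. Throughout the paper,
\[
\sigma=\min(p,2),\qquad \theta=1-1/\sigma .
\]
Thus $\theta=1/\max(2,q)$ when $p\ge1$ and $q$ is the conjugate exponent. Mouze and Munnier found the following critical exponent.

\begin{theorem}[\cite{MM24}]\label{old1}
Let $1<p\le\infty$, $0\le\gamma<1$ and $\alpha_c=(1-\gamma)\theta$. Consider the $\U_{\beta^\gamma}$-frequently hypercyclic functions $f$ for $T_\alpha$.
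\begin{enumerate}
\item If $\alpha<\alpha_c$, all of them satisfy $\limsup_{r\to1}(1-r)^{\alpha_c-\alpha}M_p(f,r)>0$, and for some of them this upper limit is finite.
\item If $\alpha=\alpha_c$, then $M_p(f,r)$ tends to infinity, and may do so arbitrarily slowly.
\item If $\alpha>\alpha_c$, then $M_p(f,r)$ may be bounded.
\end{enumerate}
\end{theorem}

They also treated $\gamma=1$ and $p=1$, the latter up to an iterated logarithm when $\alpha<0$. For frequent hypercyclicity the critical exponent is $\theta$, and their earlier work leaves two gaps there.

\begin{theorem}[\cite{MM21}]\label{old2}
Let $1\le p\le\infty$. Every frequently hypercyclic function for $T_\theta$ satisfies $M_p(f,r)\gtrsim|\log(1-r)|^{1/\sigma}$ near $1$. This rate is attained if $1<p<\infty$.\footnote{The exponent is printed as $1/p$ in the arXiv version of \cite[Theorem 1.1]{MM24}. For $p>2$ it must be read as $1/2$, since $M_p\ge M_2$.} For $p=\infty$ one can achieve $|\log(1-r)|$, and for $p=1$ one can achieve $|\log(1-r)|$ times any iterated logarithm of $1/(1-r)$.
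\end{theorem}

For the differentiation operator on $H(\mathbb C)$, the study begun by Blasco, Bonilla and Grosse-Erdmann \cite{BBG} was completed by Drasin and Saksman \cite{DS}, and Mouze \cite{Mo} recently proved the analogue of Theorem \ref{old1}. These sharp results rely on Rudin--Shapiro polynomials and on the explicit form of the weights. For an arbitrary chaotic shift, Agneessens and Grosse-Erdmann \cite{AG} used random series to get frequently hypercyclic functions whose maximum modulus is bounded, outside an exceptional set of radii, by $S(r)=(\sum r^{2n}|W_n|^{-2})^{1/2}$ times an unbounded factor of logarithmic type.

We replace these estimates by necessary and sufficient conditions. A \emph{majorant} is a non-decreasing function $\varphi:[0,R)\to(0,\infty)$. It is \emph{admissible} for a given $p$ and a given notion of hypercyclicity if some function $f$ with that property satisfies $M_p(f,r)\lesssim\varphi(r)$ on $[0,R)$. The weights $w$ are \emph{regular} if $W_{n'}/W_n\to1$ whenever $n\to\infty$ and $n'/n\to1$. This covers all complex weights $w_n=1+O(1/n)$ and all regularly varying sequences $(W_n)$. The criteria involve
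\begin{equation}\label{defs}
\Phi(n)=\inf_{0<r<R}\frac{\varphi(r)}{r^n},\qquad V_n=|W_n|\,\Phi(n),\qquad L_n=\frac{\beta([1,n])}{\beta_n}\in[1,n].
\end{equation}

Our main result, Theorem \ref{upper}, describes all admissible majorants for $\U_\beta$-frequent hypercyclicity on $H(\D)$, for regular weights, all $\beta$ and all $0<p\le\infty$. For instance, if $p>1$ and $L_n\to\infty$, an unbounded majorant is admissible if and only if
\[
\limsup_{n\to\infty}V_n/L_n^{\theta}>0 .
\]
Theorem \ref{old1} is a special case. Even for $T_\alpha$ and $\beta^\gamma$ the criterion is strictly finer than that theorem (Remark \ref{finer}). For $p<1$ it gives the critical exponent $1-1/p$, whatever $\beta$ is. Theorem \ref{lower} is the corresponding criterion for frequent hypercyclicity. It shows that the lower bound of Theorem \ref{old2} is attained for $p=1$ and $p=\infty$ as well.

The range $p>2$ is handled by Theorem \ref{transfer}, which needs no assumption on the weights and holds on the disc and on the plane. If $f$ is frequently or $\U_\beta$-frequently hypercyclic for $T_w$, then some $g$ with the same property satisfies
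\[
M_\infty(g,r)\le M_2(f,r)\quad\text{for all }0\le r<R.
\]
As a consequence, the existence statement of \cite{AG} holds with no exceptional set and with a factor that tends to infinity as slowly as we please. Under a simple condition, no factor is needed (Theorem \ref{chaotic}).

Theorem \ref{transfer} is in the spirit of the theorem of de Leeuw, Kahane and Katznelson \cite{dLKK} and of its analytic version by Kislyakov \cite{Ki}. Here, however, coefficients must be kept exactly rather than dominated, and all radii must be treated at once. We use the partial colouring lemma of Lovett and Meka \cite{LM}. The use of partial colourings to flatten polynomials goes back to Spencer \cite{Sp}; see also \cite{BBMST}. We combine it with a stopping rule, reminiscent of classical recursive constructions of bounded functions such as \cite{Fo}, and with a block decomposition of the kind used by Lusky \cite{Lu} and by Abakumov and Doubtsov \cite{AD}. The blocks of Section \ref{secupper} are a smooth variant of those in \cite{DS,MM21,MM24}.

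Section \ref{sectransfer} compares quadratic means with the maximum modulus. Section \ref{secupper} is devoted to upper weighted densities, and Section \ref{seclower} to frequent hypercyclicity and its critical exponent.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the running variables, and $A\asymp B$ if also $B\lesssim A$. The \emph{spectrum} of a power series is the set of indices of its non-zero coefficients. A set of integers is \emph{$m$-separated} if its distinct elements differ by at least $m$; the \emph{cell} of an element $s$ is then $[s,s+m)$. A subset of $\N$ is \emph{syndetic} if it is infinite and has bounded gaps.

\section{Between quadratic means and maximum modulus}\label{sectransfer}

In this section $R\in\{1,\infty\}$ and the weights are arbitrary. The norms $\|\sum c_iz^i\|_{[\rho]}=\sum|c_i|\rho^i$, $0<\rho<R$, define the topology of $H(D_R)$. Fix radii $\rho_k\uparrow R$ and a sequence $P_k=\sum_iP_{k,i}z^i$ in which every non-zero polynomial with coefficients in $\mathbb Q+i\mathbb Q$ occurs infinitely often. Every non-empty open set contains one of the sets
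\[
U_k=\{h:\|h-P_k\|_{[\rho_k]}<1/k\}.
\]
We put $\pi_k=\max_i|W_iP_{k,i}|$. The $i$-th coefficient of $T_w^s(\sum a_nz^n)$ is $W_{s+i}a_{s+i}/W_i$.

\subsection{Some preliminary lemmas}

\begin{lemma}[{\cite[Theorem 4]{LM}}]\label{LM}
Let $y_1,\dots,y_l\in\mathbb R^n$, and let $\lambda_i\ge0$ satisfy $\sum_ie^{-\lambda_i^2/16}\le n/16$. There is $x\in[-1,1]^n$ with $|\langle x,y_i\rangle|\le\lambda_i|y_i|$ for all $i$ and with at least $n/4$ coordinates equal to $1$.
\end{lemma}

The statement in \cite{LM} gives $n/2$ coordinates of modulus at least $1-\varepsilon$, for any $\varepsilon>0$. The form above follows by compactness, after replacing $x$ by $-x$ if necessary.

The next lemma is the heart of the paper. It is essential that its norm bound does not depend on $\delta$.

\begin{lemma}\label{circle}
For $m\in\N$ and $0<\delta<1$ there is $c=c(m,\delta)\in(0,1)$ with the following property. Let $A\subset\N\cup\{0\}$ be $m$-separated. For $s\in A$ let $v_s$ be a polynomial with spectrum in $[s,s+m)$, and suppose that $\sum_s\|v_s\|_2^2\le1$. Then there is $x\in[-1,1]^A$ such that $\|\sum_sx_sv_s\|_\infty\le3\sqrt m$ and the set $A'=\{s:x_s=1\}$ satisfies
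\begin{equation}\label{prefix}
\#(A'\cap[0,y))\ge c\,\big(\#(A\cap[0,y))-\delta y\big)\qquad(y\in\N).
\end{equation}
\end{lemma}

\begin{proof}
We assume $A\ne\emptyset$ and view polynomials as functions on $\mathbb R/2\pi\mathbb Z$. For $0<\eta\le\min(\delta/4,1/m)$ put
\[
\lambda=4\sqrt{\log(2^{10}/\eta)},\qquad \tau=5\lambda\sqrt{8m\eta/\delta},\qquad \Lambda=(12\cdot2^{10}/\eta)^{1/4}\,\tau .
\]
Then $\tau\le\Lambda$, and $\Lambda\to0$ as $\eta\to0$. Fix $\eta$ such that $8\Lambda\le\sqrt m$.

\smallskip
\emph{Step 1: choice of the cells.} Call $j\ge0$ active if $\eta2^j\ge1$ and $A\cap[2^j,2^{j+1})$ has at least $\delta2^j/4$ elements. For such $j$, consider the first $\lceil\delta2^j/4\rceil$ elements of this set, and let $E_j$ consist of $\lceil\eta2^j\rceil$ of them with the smallest norms $\|v_s\|_2$. The proportion retained is at most $8\eta/\delta$. For other $j$ put $E_j=\emptyset$. The numbers
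\[
\tau_j=5\lambda\Big(m\sum_{s\in E_j}\|v_s\|_2^2\Big)^{1/2}
\]
therefore satisfy $\sum_j\tau_j^2\le\tau^2$. Any combination $h_j=\sum_{s\in E_j}x_sv_s$ has spectrum in $[2^j,2^{j+2})$, because $m\le2^j$ for active $j$.

\smallskip
\emph{Step 2: sampling.} Put $d=2^{j+2}$, and let $\Omega_j$ be the grid of $4d$ equally spaced points containing $0$. Let $\mathcal V=2F_{2d}-F_d$, where $F_d$ is the Fej\'er kernel. Grid averages coincide with integrals for trigonometric polynomials of degree less than $4d$. Hence
\begin{equation}\label{sample}
h_j(t)=\frac1{4d}\sum_{u\in\Omega_j}h_j(u)\mathcal V(t-u),\qquad \frac1{4d}\sum_{u\in\Omega_j}|\mathcal V(t-u)|\le3 .
\end{equation}
Moreover $|\mathcal V(t)|\le2\pi^2/(dt^2)$ for $|t|\le\pi$. This gives, for every $\rho>0$,
\begin{equation}\label{tail}
\frac1{4d}\sum_{u\in\Omega_j,\ |t-u|\ge\rho}|\mathcal V(t-u)|\le\frac{4\pi}{d\rho}=\frac{\pi}{2^j\rho}.
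\end{equation}
Indeed, if $\rho$ is at least the mesh $\Delta=\pi/(2d)$, the sum of $|t-u|^{-2}$ over these points is at most $4/(\Delta\rho)$. If $\rho<\Delta$, the right-hand side of \eqref{tail} exceeds $3$.

\smallskip
\emph{Step 3: the stopping rule.} We choose $h_j$ inductively with $\|h_j\|_\infty\le\tau_j$, and write $g_j=h_0+\dots+h_j$ and $g_{-1}=0$. If $j$ is not active, then $h_j=0$. Let $j$ be active. The earlier $h_i$ are orthogonal, so $\|g_i\|_2\le\tau$ for $i<j$. We have
\[
g_{j-1}^2=\sum_{i<j}h_i(g_i+g_{i-1}),
\]
and the $i$-th term has spectrum in $[2^i,2^{i+3})$. Each integer lies in at most three of these intervals, so
\[
\|g_{j-1}\|_4^4=\|g_{j-1}^2\|_2^2\le3\sum_{i<j}\tau_i^2(2\tau)^2\le12\tau^4 .
\]
Call $u\in\Omega_j$ bad if $|g_{j-1}(u)|>\Lambda$. The grid average of $|g_{j-1}|^4$ equals its integral. Hence there are at most $2^{j+4}\cdot12\tau^4/\Lambda^4=\eta2^j/64$ bad points.

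The real and imaginary parts of the values $h_j(u)$, $u\in\Omega_j$, are $2^{j+5}$ linear forms in $(x_s)_{s\in E_j}$. Since $\|v_s\|_\infty\le\sqrt m\|v_s\|_2$, each has Euclidean norm at most $\tau_j/(5\lambda)$. Give them the threshold $0$ at bad points and $\lambda$ elsewhere. Lemma \ref{LM} applies, because
\[
2\cdot\frac{\eta2^j}{64}+2^{j+5}e^{-\lambda^2/16}=\frac{\eta2^j}{16}\le\frac{\#E_j}{16}.
\]
We get $(x_s)_{s\in E_j}$ with at least $\eta2^j/4$ entries equal to $1$, such that $h_j$ vanishes at the bad points and $|h_j|\le\sqrt2\,\tau_j/5\le\tau_j/3$ on $\Omega_j$. By \eqref{sample}, $\|h_j\|_\infty\le\tau_j$.

\smallskip
\emph{Step 4: the uniform bound.} Suppose that $|g_{j-1}(t)|>2\Lambda$. Bernstein's inequality gives $\|g_{j-1}'\|_\infty\le\sum_{i<j}2^{i+2}\tau_i$. Every point of $\Omega_j$ that is not bad therefore lies at distance at least $\Lambda/\sum_{i<j}2^{i+2}\tau_i$ from $t$. By \eqref{sample} and \eqref{tail},
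\[
|h_j(t)|\le\frac{5}{\Lambda}\sum_{i<j}2^{i-j}\tau_i\tau_j .
\]
Now fix $t$ and $J$, and let $l\le J$ be the largest index with $|g_{l-1}(t)|\le2\Lambda$. The last estimate holds for $l<j\le J$. By the Cauchy--Schwarz inequality,
\[
|g_J(t)|\le2\Lambda+\tau_l+\frac5\Lambda\sum_{j}\sum_{i<j}2^{i-j}\tau_i\tau_j\le2\Lambda+\tau+\frac{5\tau^2}{\Lambda}\le8\Lambda\le\sqrt m .
\]
Put $x_s=0$ outside $\bigcup_jE_j$. Then $g_J\to\sum x_sv_s$ in $H^2$, so the limit is bounded by $\sqrt m$. Finally reset $x_{\min A}=1$, which changes the norm by at most $2\sqrt m$.

\smallskip
\emph{Step 5: counting.} Take $c=\eta\delta/32$. It suffices to prove that $\#(A'\cap[0,y))\ge cy$ whenever $\#(A\cap[0,y))>\delta y$. If $y<8/(\eta\delta)$, this holds because $\min A\in A'$. Otherwise let $2^{j_1}$ be the least power of two that is at least $\delta y/8$, so that $1/\eta\le2^{j_1}<\delta y/4$. For some $j\ge j_1$ the set $A\cap[2^j,2^{j+1})\cap[0,y)$ has at least $\delta2^j/4$ elements, since otherwise
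\[
\#(A\cap[0,y))\le2^{j_1}+\sum_{2^j<y}\delta2^j/4<\delta y .
\]
This $j$ is active and $E_j\subset[0,y)$. Hence $\#(A'\cap[0,y))\ge\eta2^j/4\ge cy$.
\end{proof}

The following decomposition reduces an estimate on all circles to one circle per block. We write $\Pi_\nu g$ for the part of a power series $g$ with spectrum in $I_\nu$.

\begin{lemma}\label{blocks}
Let $\varphi$ be a continuous majorant such that $r^n/\varphi(r)\to0$ as $r\to R$, for every $n$. There are a partition of $\N$ into finite intervals $I_\nu$, $\nu\ge0$, and radii $r_\nu\in(0,R)$ with the following property. If $p\in\{2,\infty\}$, $g(0)=0$ and $M_p(\Pi_\nu g,r_\nu)\le\varphi(r_\nu)$ for all $\nu$, then $M_p(g,r)\le10\varphi(r)$ for all $r<R$.
\end{lemma}

\begin{proof}
For $n\ge1$ put $e_n(r)=\Phi(n)r^n/\varphi(r)$. This function vanishes at both ends of $[0,R)$ and attains its maximum $1$ at some point $t_n$. For $r\le\rho<\rho'<R$ we have $e_n(r)\le(\rho/\rho')^n\varphi(\rho')/\varphi(0)$. Thus $e_n\to0$ uniformly on compact sets, and $t_n\to R$. If $n<n'$, the ratio $e_n/e_{n'}$ is strictly decreasing. It follows that $t_n\le t_{n'}$ and that
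\begin{equation}\label{three}
e_n(r)\le e_n(t_{n'})\,e_{n'}(r)\quad(r\ge t_{n'}),\qquad e_{n'}(r)\le e_{n'}(t_n)\,e_n(r)\quad(r\le t_n).
\end{equation}

Let $n_0=1$, and let $n_{\nu+1}$ be the least $n>n_\nu$ for which the compact sets $\{e_{n_\nu}\ge1/2\}$ and $\{e_n\ge1/2\}$ are disjoint. Put $I_\nu=[n_\nu,n_{\nu+1})$. By minimality, there is a point $r_\nu$ at which both $e_{n_\nu}$ and $e_{n_{\nu+1}-1}$ are at least $1/2$. The function $r^{-n}M_p(\Pi_\nu g,r)$ is non-decreasing for $n=n_\nu$ and non-increasing for $n=n_{\nu+1}-1$. Comparing $r$ with $r_\nu$, we get
\[
M_p(\Pi_\nu g,r)\le2\varphi(r)\max_{n\in I_\nu}e_n(r).
\]
Let $\kappa$ be the last index with $t_{n_\kappa}\le r$, or $\kappa=-1$ if there is none. By construction, $e_{n_\nu}(t_{n_{\nu+1}})$ and $e_{n_{\nu+1}}(t_{n_\nu})$ are less than $1/2$. Hence \eqref{three} gives $\max_{n\in I_\nu}e_n(r)\le2^{1-|\nu-\kappa|}$ for $\nu\ne\kappa$. For $\nu=\kappa$ the maximum is at most $1$. These bounds add up to at most $5$.
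\end{proof}

The last lemma is known (see \cite{MMP}), and we include its short proof.

\begin{lemma}\label{sep}
Let $A_k\subset\N$ have positive lower density and let $m_k\in\N$, for $k\ge1$. There are pairwise disjoint subsets $A_k^*\subset A_k$ of positive lower density such that $|s-s'|\ge\max(m_k,m_l)$ for all distinct $s\in A_k^*$ and $s'\in A_l^*$.
\end{lemma}

\begin{proof}
We may assume that $(m_k)$ is non-decreasing. Let $B_l$ consist of the elements of $A_l$ whose rank is a multiple of $q_l$. Here $q_l\ge2m_l$ is chosen inductively so that $4m_l/q_l\le2^{-l}\underline d(B_k)$ for all $k<l$. At most $4m_ly/q_l$ integers in $[1,y]$ lie at distance less than $m_l$ from $B_l$. Remove these integers from $B_k$, for all $l>k$. The remaining set $A_k^*$ has lower density at least $\underline d(B_k)/2$.
\end{proof}

\subsection{The admissible growth does not depend on $p\geq2$}

\begin{theorem}\label{transfer}
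Let $T_w$ be any weighted shift on $H(\D)$ or $H(\mathbb C)$. Let $f$ be frequently hypercyclic (resp.\ $\U_\beta$-frequently hypercyclic) for $T_w$. Then there is a frequently hypercyclic (resp.\ $\U_\beta$-frequently hypercyclic) function $g$ for $T_w$ such that
\[
M_\infty(g,r)\le M_2(f,r)\qquad(0\le r<R).
\]
In particular, the admissible majorants are the same for all $p\in[2,\infty]$.
\end{theorem}

\begin{proof}
The function $f=\sum a_nz^n$ is not a polynomial. If $M_2(f,\cdot)$ is unbounded, apply Lemma \ref{blocks} to $\varphi=1+M_2(f,\cdot)$. If it is bounded, then $R=1$; in this case take $\varphi\equiv\|f\|_2$, a single interval $I_0=\N$ and $r_0=1$, the means at radius $1$ being Hardy norms. The conclusion of Lemma \ref{blocks} holds in both cases.

\smallskip
\emph{Step 1: one family of cells.} Let $A\subset\N$ be $m$-separated, let $0<\delta<1$ and put $c=c(m,\delta)$. For $x\in[-1,1]^A$ write
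\[
f_x=\sum_{s\in A}x_s\sum_{s\le n<s+m}a_nz^n,\qquad A'=\{s:x_s=1\},
\]
and let $f_A$ be the function obtained for $x\equiv1$. We claim that there is $x$ such that
\begin{equation}\label{local}
M_\infty(\Pi_\nu f_x,r_\nu)\le5\sqrt m\,M_2(\Pi_\nu f_A,r_\nu)\quad\text{for all }\nu,
\end{equation}
and
\begin{equation}\label{low}
\#(A'\cap[1,y])\ge c\,\big(\#(A\cap[1,y])-\delta y\big)\qquad(y\in\N).
\end{equation}
We also claim that, if $A\subset[1,N]$, there is $x$ satisfying \eqref{local} and
\begin{equation}\label{up}
\beta(A')\ge c\,\big(\beta(A)-\delta\beta([1,N])\big).
\end{equation}

Put $x_s=1$ whenever the cell of $s$ is contained in no $I_\nu$. Each $I_\nu$ meets at most two such cells, and they account for the term $2\sqrt m$ in the constant $5\sqrt m$. For the cells contained in $I_\nu$, apply Lemma \ref{circle} to the polynomials
\[
\sum_{s\le n<s+m}a_nr_\nu^n\,z^{n-\min I_\nu},
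\]
normalized by a common factor. This gives \eqref{local}. It also gives $\#(A'\cap I)\ge c(\#(A\cap I)-\delta\#I)$ for every finite initial segment $I$ of $I_\nu$. Summing over $\nu$ proves \eqref{low}.

For the second claim, let $N_\nu=\max(I_\nu\cap[1,N])$ and replace the exponent $n-\min I_\nu$ by $N_\nu+m-1-n$. This reflection preserves the norms on the circle and sends the cell of $s$ to the cell of $N_\nu-s$. We obtain \eqref{local} again, and now the counting inequality holds for the final segments of $I_\nu\cap[1,N]$. Hence
\[
\#(A'\cap[y,N])\ge c\,\big(\#(A\cap[y,N])-\delta\,\#[y,N]\big)\qquad(1\le y\le N).
\]
Multiply by $\beta_y-\beta_{y-1}\ge0$, where $\beta_0=0$, and sum over $y$. This yields \eqref{up}.

\smallskip
\emph{Step 2: multipliers preserve visits.} Put $m_k=1+\deg P_k$, $K_k=2^k\sqrt{m_k}$ and
\[
A_k=\{s\in\N:\|T_w^sf-K_kP_k\|_{[\rho_k]}<1/k\}.
\]
Let $g=\sum\mu_na_nz^n$ with $|\mu_n|\le1$. Suppose that $s\in A_k$ and that $\mu_n=1/K_k$ on $[s,s+m_k)$. Then each coefficient of $T_w^sg-P_k$ is dominated in modulus by the corresponding coefficient of $T_w^sf-K_kP_k$. Hence $T_w^sg\in U_k$.

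\smallskip
\emph{Step 3: lower density.} Let $f$ be frequently hypercyclic. Lemma \ref{sep} gives sets $A_k^*\subset A_k$ of positive lower density whose cells, of length $m_k$, are all disjoint. Apply Step 1 to $A_k^*$ with $m=m_k$ and $\delta=\underline d(A_k^*)/2$, and call the result $x(k)$. Put $g=\sum_kf_{x(k)}/K_k$. By \eqref{low} and Step 2, each set $N(g,U_k)$ has positive lower density. By \eqref{local}, $M_\infty(\Pi_\nu g,r_\nu)\le5\varphi(r_\nu)$ for all $\nu$.

\smallskip
\emph{Step 4: upper density.} Let $f$ be $\U_\beta$-frequently hypercyclic. Since $\overline d_\beta$ is subadditive, the intersection $A_k^*$ of $A_k$ with some residue class modulo $m_k$ satisfies $\overline d_\beta(A_k^*)>2\delta_k$ for some $\delta_k>0$. Let $(k_j)_{j\ge1}$ take every value infinitely often. Choose inductively sets
\[
B_j=A^*_{k_j}\cap[y_j,N_j]\quad\text{with}\quad\beta(B_j)\ge2\delta_{k_j}\beta([1,N_j]),
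\]
where $y_j$ lies beyond all the cells used before. In the unbounded case, take $y_j$ so large that no $I_\nu$ meets both $[y_j,\infty)$ and an earlier cell. In the bounded case, take it so large that $\sum_{n\ge y_j}|a_n|^2\le4^{-j}\|f\|_2^2$.

Apply the second claim of Step 1 to $B_j$ with $m_{k_j}$, $\delta_{k_j}$ and $N_j$, and call the result $x(j)$. Put $g=\sum_jf_{x(j)}/K_{k_j}$. By \eqref{up} and Step 2,
\[
\overline d_\beta(N(g,U_k))\ge c(m_k,\delta_k)\,\delta_k>0 .
\]
By \eqref{local} and the choice of the $y_j$, we again have $M_\infty(\Pi_\nu g,r_\nu)\le5\varphi(r_\nu)$ for all $\nu$.

\smallskip
In both Steps 3 and 4 we conclude that $M_\infty(g,r)\le50\varphi(r)$. Moreover, $g$ vanishes at $0$ to at least the same order as $f$. Thus $M_\infty(g,r)/M_2(f,r)$ is bounded on $(0,R)$, and a small non-zero multiple of $g$ has the required properties.
\end{proof}

\subsection{Rate of growth for chaotic shifts}

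Recall that $T_w$ is chaotic if and only if $\sum z^n/W_n\in H(D_R)$ \cite[Section 4.1]{GP}. In that case put $S(r)=(\sum_{n\ge0}r^{2n}|W_n|^{-2})^{1/2}$.

\begin{theorem}\label{chaotic}
Let $T_w$ be chaotic on $H(\D)$ or $H(\mathbb C)$, and let $\varphi$ be a continuous majorant with $S\lesssim\varphi$ and $V_n\to\infty$. Then some frequently hypercyclic function $g$ satisfies $M_\infty(g,r)\le\varphi(r)$ for all $r<R$. This applies to $\varphi=\omega S$ for every continuous unbounded majorant $\omega$.
\end{theorem}

\begin{proof}
We may assume that $S\le\varphi$. We first show that, for $m\in\N$ and $\varepsilon>0$, there is a syndetic $m$-separated set $A$ such that
\[
u=\sum_{s\in A}\ \sum_{s\le n<s+m}z^n/W_n\quad\text{satisfies}\quad M_2(u,\cdot)\le\varepsilon\varphi .
\]
If $\varphi$ is bounded, then $R=1$ and $\sum|W_n|^{-2}<\infty$, so the large multiples of $m$ will do. Otherwise Lemma \ref{blocks} applies. Cut $[N,\infty)$ into consecutive groups of $l$ cells of length $m$. From a group contained in some $I_\nu$, select a cell on which $\sum r_\nu^{2n}|W_n|^{-2}$ is smallest. From any other group, select any cell. Each $I_\nu$ meets at most two groups of the second kind, and $r^n/|W_n|\le\varphi(r)/V_n$. Therefore
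\[
M_2(\Pi_\nu u,r_\nu)^2\le\Big(\frac1l+2m\sup_{n\ge N}V_n^{-2}\Big)\varphi(r_\nu)^2,
\]
and it suffices to take $l$ and $N$ large.

Put $c_k=\max_{l\le k}\pi_l$, and let $A_k$ be such a set for $m=1+\deg P_k$ and $\varepsilon=2^{-k}/c_k$. Choose $m_k>\deg P_k$ with $c_k\sum_{i\ge m_k}\rho_k^i/|W_i|\le4^{-k}$, and let $A_k^*$ be given by Lemma \ref{sep}. The function
\[
f=\sum_k\sum_{s\in A_k^*}\sum_i\frac{W_iP_{k,i}}{W_{s+i}}z^{s+i}
\]
satisfies $M_2(f,\cdot)\le\varphi$. Let $s\in A_k^*$. In $T_w^sf$, the cells before $s$ disappear and the cell of $s$ gives $P_k$. The later cells belonging to $A_l^*$ occupy indices $i\ge\max(m_k,m_l)$. Hence
\[
\|T_w^sf-P_k\|_{[\rho_k]}\le4^{-k}+\sum_{l>k}4^{-l}<1/k .
\]
So $f$ is frequently hypercyclic, and Theorem \ref{transfer} provides $g$.

Finally, let $\varphi=\omega S$. Since $S(r)\ge\max(1,r^n/|W_n|)$, we have $V_n\ge\min(\omega(\rho),\omega(0)|W_n|\rho^{-n})$ for every $\rho<R$. Thus $V_n\to\infty$.
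\end{proof}

\begin{remark}
For the differentiation operator and $\varphi=S\asymp e^r(1+r)^{-1/4}$ we have $V_n\asymp n^{1/4}$. Theorem \ref{chaotic} then gives the rate of Drasin and Saksman \cite{DS} for $p\ge2$. In general $\omega$ cannot be omitted. For $w_n=2^n$ on $H(\mathbb C)$ we have $S(2^n)\lesssim2^{n^2}/W_n$. So $M_\infty(f,\cdot)\lesssim S$ forces the sequence $(T_w^nf)(0)$ to be bounded.
\end{remark}

\section{Growth of $\U_\beta$-frequently hypercyclic functions}\label{secupper}

From now on $R=1$ and the weights are regular. Equivalently, for every $\varepsilon>0$ there is $\eta>0$ such that $|W_n/W_N-1|\le\varepsilon$ for $N$ large and $N\le n\le(1+\eta)N$. Consequently, for each fixed $a>1$,
\begin{equation}\label{doubling}
|W_n|\asymp|W_N|\qquad(N\le n\le aN),
\end{equation}
and $|W_n|^{\pm1}$ grows at most polynomially. The sequence $\Phi$ is non-decreasing.

We shall use three classical inequalities for $f=\sum a_nz^n$ \cite[Theorems 6.1, 6.2 and 6.4]{Du}:
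\begin{align}
\Big(\sum_n(|a_n|r^n)^{1/\theta}\Big)^{\theta}&\le M_p(f,r)&&(1<p\le\infty),\label{HY}\\
\sum_{n\ge1}n^{\sigma-2}(|a_n|r^n)^\sigma&\lesssim M_p(f,r)^\sigma&&(0<p\le\infty),\label{HL}\\
n^\theta|a_n|r^n&\lesssim M_p(f,r)&&(0<p\le1,\ n\ge1).\label{coef}
\end{align}

\subsection{The building blocks}

For $k,N\in\N$ put $Z(k,N)=[N,(1+2^{-k-1})N)$.

\begin{lemma}\label{block}
Let $0<p\le2$ and $k\in\N$. There are $m=m_k\in\N$, $\eta_k\in(0,1)$ and $C_k>0$ such that, for all large $N$ and all integers $1\le Q\le\eta_kN$, some polynomial $h_{k,N,Q}=\sum c_nz^n$ has the following properties.
\begin{enumerate}[(i)]
\item Its spectrum lies in $Z(k,N)$, and $|W_nc_n|\le n$ for all $n$.
\item $M_p(h_{k,N,Q},r)\le C_kQ^\theta|W_N|^{-1}r^N$ for $0\le r<1$.
\item Let $f=\sum a_nz^n$ satisfy $|W_na_n|\le n$ for all $n$, and $a_n=c_n$ on $Z(k,N)$. Then $T_w^sf\in U_k$ for $s=N+lm$, $Q<l\le2Q$.
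\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m>\deg P_k$ with $2\pi_k\sum_{i\ge m}\rho_k^i/|W_i|<1/(3k)$, and $\varepsilon\in(0,1)$ with $\varepsilon\|P_k\|_{[\rho_k]}<1/(3k)$. Then choose $\eta_k$ such that $3m\eta_k\le2^{-k-2}$ and $|W_n/W_N-1|\le\varepsilon$ for $N$ large and $N\le n\le(1+3m\eta_k)N$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ with compact support in $(0,3)$ and equal to $1$ on $[1,2]$. Put $\Gamma_Q(z)=\sum_l\chi(l/Q)z^l$. By Poisson summation, $|\Gamma_Q(e^{it})|\lesssim Q(1+Q|t|)^{-a}$ on $[-\pi,\pi]$, for every fixed $a$. Hence $\|\Gamma_Q\|_p\lesssim Q^{1-1/p}=Q^\theta$. Define
\[
h_{k,N,Q}(z)=\frac{z^N}{W_N}\,\Gamma_Q(z^m)\sum_iW_iP_{k,i}z^i .
\]
Property (ii) follows from the monotonicity of integral means. The spectrum lies in $[N,N+3mQ)$ and $|W_nc_n|\le2\pi_k$, which gives (i) for large $N$.

Let $f$ and $s$ be as in (iii). For $i<m$, the $i$-th coefficient of $T_w^sf$ is $(W_{s+i}/W_N)P_{k,i}$. For $i\ge m$ with $s+i\in Z(k,N)$, it has modulus at most $2\pi_k/|W_i|$. Each of these two ranges contributes less than $1/(3k)$ to $\|T_w^sf-P_k\|_{[\rho_k]}$. The remaining indices satisfy $i\ge2^{-k-2}N$. They contribute at most
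\[
\sum_{i\ge2^{-k-2}N}(2N+i)\rho_k^i/|W_i|,
\]
which tends to $0$ as $N\to\infty$.
\end{proof}

\subsection{Rate of growth: an exact criterion}

\begin{theorem}\label{upper}
Let $w$ be regular, $\beta$ positive and non-decreasing, $\varphi$ a majorant, and $0<p\le\infty$. Define $V_n$ and $L_n$ by \eqref{defs}. There is a $\U_\beta$-frequently hypercyclic function $f$ for $T_w$ with $M_p(f,r)\lesssim\varphi(r)$ if and only if the relevant condition below holds.
\begin{enumerate}[(a)]
\item For $p\le1$: $\ \limsup_nV_n/n^\theta=\infty$.
\item For $p>1$ and $\varphi$ bounded: $\ \limsup_nV_n/L_n^\theta=\infty$.
\item For $p>1$ and $\varphi$ unbounded: for every $K>0$ there is $c>0$ such that $V_n\ge\max(K,cL_n^\theta)$ for infinitely many $n$.
\end{enumerate}
If $L_n\to\infty$, condition (c) reduces to $\limsup_nV_n/L_n^\theta>0$.
\end{theorem}

\begin{proof}
\textbf{Necessity.} Multiplying $f=\sum a_nz^n$ by a constant, we may assume that $M_p(f,\cdot)\le\varphi$. Let $K>0$. Since $W_na_n=(T_w^nf)(0)$, the set $A=\{n\in\N:|W_na_n|>K\}$ satisfies $\overline d_\beta(A)>2\delta$ for some $\delta>0$.

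If $p\le1$, then \eqref{coef} gives $K\lesssim V_n/n^\theta$ for all $n\in A$, with a constant that depends only on $p$. This proves (a).

Let $p>1$. There are infinitely many $N$ with $\beta(A\cap[1,N])\ge2\delta\beta([1,N])$. We may take $N\in A$, by replacing $N$ with $\max(A\cap[1,N])$. Cauchy's estimate then gives $V_N\ge|W_Na_N|>K$. As $\beta$ is non-decreasing, $\beta([1,\delta N])\le\delta\beta([1,N])$. Therefore
\[
\beta_N\,\#(A\cap(\delta N,N])\ge\beta(A\cap(\delta N,N])\ge\delta\beta([1,N]),
\]
that is, $\#(A\cap(\delta N,N])\ge\delta L_N$. By \eqref{doubling} and \eqref{HY},
\begin{equation}\label{window}
\frac{L_N^\theta}{|W_N|}\lesssim\Big(\sum_{\delta N<n\le N}|a_n|^{1/\theta}\Big)^\theta\le\Phi(N),
\end{equation}
with a constant independent of $N$. This proves (c). If $\varphi$ is bounded, then $\sum|a_n|^{1/\theta}<\infty$, so the middle term of \eqref{window} tends to $0$. Since $\Phi\ge\varphi(0)$, we get (b).

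\smallskip
\textbf{Sufficiency.} For $p\ge2$ the conditions do not depend on $p$. By Theorem \ref{transfer} we may therefore assume that $p\le2$. Put $e_N(r)=\Phi(N)r^N/\varphi(r)\le1$.

Fix $k$. We shall find $D_k>0$, an infinite set of integers $N$, and for each of them an integer $1\le Q\le\eta_kN$, such that
\begin{equation}\label{goal}
L_N\le D_kQ,\qquad M_p(h_{k,N,Q},r)\le\varepsilon_N\,e_N(r)\,\varphi(r).
\end{equation}
Here $\varepsilon_N\to0$ in cases (a) and (b), and $\varepsilon_N\le1$ in case (c). By Lemma \ref{block}(ii), the second inequality holds with $\varepsilon_N=C_kQ^\theta/V_N$.

In case (a), take $Q=\lfloor\eta_kN\rfloor$, with $N$ running through a sequence along which $V_N/N^\theta\to\infty$. Recall that $L_N\le N$.

In cases (b) and (c), take $Q=\lceil\eta L_N\rceil$ with a fixed $\eta\le\eta_k/2$. Then $Q\le\eta_kN$ for large $N$, and
\[
\varepsilon_N\le C_k(1+\eta^\theta L_N^\theta)/V_N .
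\]
In case (b) this tends to $0$ along a sequence, because $L_N\ge1$. In case (c), apply the hypothesis with $K=2C_k$, and then choose $\eta$ so small that $C_k\eta^\theta\le c/2$. This gives $\varepsilon_N\le1$ for infinitely many $N$.

Let $(k_j)_{j\ge1}$ take every value infinitely often. Choose inductively pairs $(N_j,Q_j)$ as above for $k=k_j$, with $N_{j+1}\ge2N_j$. In cases (a) and (b), require $\varepsilon_{N_j}\le2^{-j}$. In case (c), each $e_N$ tends to $0$ as $r\to1$, and $e_N\to0$ uniformly on compact subsets of $[0,1)$. So we can choose $N_j$ and $0=t_0<t_1<\dots<1$ in turn such that $e_{N_j}\le2^{-j}$ outside $[t_{j-1},t_j)$. Put
\[
f=\sum_jh_{k_j,N_j,Q_j}.
\]
The intervals $Z(k_j,N_j)$ are disjoint, so $|W_na_n|\le n$ and $f\in H(\D)$. The functional $M_p(\cdot,r)^{\min(p,1)}$ is subadditive, so \eqref{goal} gives $M_p(f,r)\lesssim\varphi(r)$.

It remains to estimate the densities. Let $k_j=k$, and write $N=N_j$, $Q=Q_j$ and $s_l=N+lm_k$. By Lemma \ref{block}(iii), the set $B=\{s_l:Q<l\le2Q\}$ is contained in $N(f,U_k)$. The monotonicity of $\beta$ gives
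\[
\beta([1,N])=L_N\beta_N\le D_k\,\beta(B),\qquad \beta((N,s_{2Q}])\le m_k\sum_{l=1}^{2Q}\beta_{s_l}\le2m_k\,\beta(B).
\]
Hence $\overline d_\beta(N(f,U_k))\ge1/(D_k+2m_k)>0$.
\end{proof}

For $\beta=\beta^\gamma$ we have $L_n\asymp n^{1-\gamma}$, and Theorem \ref{upper} takes the following form.

\begin{corollary}\label{power}
Let $0\le\gamma\le1$ and $0<p\le\infty$. Put $\alpha_c=(1-\gamma)\theta$ if $p>1$, and $\alpha_c=1-1/p$ if $p\le1$. Consider $\U_{\beta^\gamma}$-frequent hypercyclicity for $T_\alpha$.
\begin{enumerate}
\item If $\alpha>\alpha_c$, every majorant is admissible.
\item If $\alpha=\alpha_c$, exactly the unbounded majorants are admissible.
\item If $\alpha<\alpha_c$, $p>1$ and $\gamma<1$, then $\varphi$ is admissible if and only if $\limsup_nn^{\alpha-\alpha_c}\Phi(n)>0$.
\item If $\alpha<\alpha_c$, and $p\le1$ or $\gamma=1$, then $\varphi$ is admissible if and only if this upper limit is infinite.
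\end{enumerate}
\end{corollary}

\begin{remark}\label{finer}
Let $a=\alpha_c-\alpha>0$. We have $\Phi(n)\le4\varphi(1-1/n)$ for $n\ge2$, and $\Phi(n)\asymp n^a$ for $\varphi(r)=(1-r)^{-a}$. Thus Corollary \ref{power} contains Theorem \ref{old1}.

The necessary condition of that theorem is not sufficient. Let $\varphi$ take the value $\varphi_j=jn_j^a$ on $[1-1/n_j,1-1/n_{j+1})$, where $n_1=1$. Then $\limsup_{r\to1}(1-r)^a\varphi(r)=\infty$. On the other hand, for $j\ge2$ and $n_j\le n<n_{j+1}$,
\[
\Phi(n)\le\min\big(4\varphi_j,\ 4^{n/n_j}\varphi_{j-1}\big).
\]
Use the first bound when $n\ge j^{2/a}n_j$ and the second one otherwise. If $(n_j)$ grows fast enough, we get $\Phi(n)=o(n^a)$, and $\varphi$ is not admissible.

Theorem \ref{upper} also detects densities that lie between all the $\beta^\gamma$, $\gamma<1$, and hypercyclicity. For $\beta_n=\exp(n/\log(n+e))$ we have $L_n\asymp\log(n+1)$. For $T_0$ and $p>1$, the majorant $\log^\theta(e/(1-r))$ is then admissible, and no majorant of smaller order is.
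\end{remark}

\section{Frequently hypercyclic functions and the critical exponent}\label{seclower}

Lower density forces visits at every scale, so the scales now have to be summed. Put
\[
G(r)=\Big(\sum_{1\le n\le1/(1-r)}\frac{n^{\sigma-2}}{|W_n|^\sigma}\Big)^{1/\sigma},\qquad b_j=\frac{2^{j\theta}}{|W_{2^j}|}\quad(j\ge0),
\]
and define $J=J(r)$ by $2^J\le1/(1-r)<2^{J+1}$.

\begin{lemma}\label{G}
We have $G(r)^\sigma\asymp\sum_{j\le J}b_j^\sigma$. Moreover, there are constants $\varepsilon_t\to0$ such that
\[
\sum_{j>J+t}b_j^\sigma r^{\sigma2^j}\le\varepsilon_t\,G(r)^\sigma\qquad(t=0,1,\dots;\ 0\le r<1).
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{doubling} and the identity $\sigma\theta=\sigma-1$. For the second, \eqref{doubling} gives $b_{J+i}\le C^ib_J$ for some $C$, while $r^{2^{J+i}}\le\exp(-2^{i-1})$.
\end{proof}

\begin{theorem}\label{lower}
Let $w$ be regular and $0<p\le\infty$. Every frequently hypercyclic function $f$ for $T_w$ satisfies $M_p(f,r)\gtrsim G(r)$ near $1$. Moreover, a majorant $\varphi$ is admissible for frequent hypercyclicity if and only if
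\begin{enumerate}[(a)]
\item for $p>1$: $\ G\lesssim\varphi$;
\item for $p\le1$: $\ G\lesssim\varphi$, and the set $\{j\in\N:V_{2^j}\ge K2^{j\theta}\}$ is syndetic for every $K>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Necessity.} Let $f=\sum a_nz^n$ be frequently hypercyclic, and put $A_K=\{n:|W_na_n|>K\}$. There are $\delta>0$ and $j_0$, depending on $K$, such that
\begin{equation}\label{scales}
\#(A_K\cap(\delta2^j,2^j])\ge\delta2^j\qquad(j\ge j_0).
\end{equation}
Take $K=1$. By \eqref{doubling}, $\sum_{\delta2^j<n\le2^j}n^{\sigma-2}|a_n|^\sigma\gtrsim b_j^\sigma$ for $j\ge j_0$. These ranges have bounded overlap, and $r^n\ge1/4$ when $r\ge1/2$ and $n\le2^J$. Hence \eqref{HL} and Lemma \ref{G} give, for $r$ near $1$,
\[
M_p(f,r)^\sigma\gtrsim\sum_{j_0\le j\le J}b_j^\sigma\gtrsim G(r)^\sigma .
\]
In particular, every admissible majorant satisfies $G\lesssim\varphi$.

Now let $p\le1$ and $M_p(f,\cdot)\le\varphi$. By \eqref{scales}, the set of $j$ for which $A_K$ meets $(2^{j-1},2^j]$ is syndetic. For $n$ in this intersection, \eqref{coef}, \eqref{doubling} and the monotonicity of $\Phi$ give
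\[
K\lesssim V_n/n^\theta\lesssim V_{2^j}/2^{j\theta},
\]
with constants independent of $K$. This proves the second condition in (b).

\smallskip
\textbf{Sufficiency.} By Theorem \ref{transfer} we may assume that $p\le2$, so that $\sigma=p$. For $j\ge k$ put $N_{k,j}=2^j+2^{j-k}$. Then
\[
Z(k,N_{k,j})\subset[2^j+2^{j-k},\,2^j+2^{j-k+1}),
\]
so these intervals are pairwise disjoint. For each $k$ we shall choose $\eta\in(0,\eta_k]$ and a syndetic set $E$ of sufficiently large integers, and put
\[
f_k=\sum_{j\in E}h_{k,N_{k,j},\lfloor\eta2^j\rfloor}.
\]
We shall do this in such a way that $M_p(f_k,\cdot)\le2^{-k}\varphi$. Granting this, $f=\sum_kf_k$ satisfies $M_p(f,\cdot)\lesssim\varphi$. By Lemma \ref{block}(iii), the set $N(f,U_k)$ has at least $\lfloor\eta2^j\rfloor$ elements in $[2^j,2^{j+1})$ for every $j\in E$. Since $E$ is syndetic, $N(f,U_k)$ has positive lower density.

By Lemma \ref{block}(ii), there is $C_k'$, independent of $\eta$ and $E$, such that
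\begin{equation}\label{fk}
M_p(f_k,r)^p\le C_k'\,\eta^{p\theta}\sum_{j\in E}b_j^pr^{p2^j}.
\end{equation}
For $p\le1$ this uses the subadditivity of $M_p^p$. For $1<p\le2$ it uses the Littlewood--Paley inequality \cite[Chapter XV]{Zy}: if $h_j$ has spectrum in $[2^j,2^{j+1})$, then
\[
\Big\|\sum_jh_j\Big\|_p^p\lesssim\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_p^p\le\sum_j\|h_j\|_p^p .
\]

\emph{Case $1<p\le2$.} By Lemma \ref{G}, the sum in \eqref{fk} is $\lesssim G(r)^p\lesssim\varphi(r)^p$, for any $E$. Since $\theta>0$, it suffices to take $\eta$ small and to let $E$ consist of all large integers.

\emph{Case $p\le1$.} Take $\eta=\eta_k$ and let $t\in\N$. By hypothesis, the set $\{j:\Phi(2^j)\ge tb_j\}$ is syndetic. Cut it into consecutive groups of $t$ elements, and select from each group an index with the smallest $b_j$. The selected indices form a syndetic set $E$.

Fix $r$ and consider the sum in \eqref{fk}. The groups contained in $[0,J]$ contribute at most $t^{-1}\sum_{j\le J}b_j^p$. The next two groups contribute at most $2t^{-p}\varphi(r)^p$, because $\Phi(2^j)r^{2^j}\le\varphi(r)$. All later groups lie in $(J+t,\infty)$ and contribute at most $\varepsilon_tG(r)^p$. Altogether,
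\[
\sum_{j\in E}b_j^pr^{p2^j}\lesssim\big(t^{-1}+t^{-p}+\varepsilon_t\big)\varphi(r)^p,
\]
with a constant independent of $t$ and $r$. It remains to take $t$ large and to discard finitely many elements of $E$.
\end{proof}

We can now close the gaps in Theorem \ref{old2}.

\begin{corollary}\label{critical}
Let $0<p\le\infty$ and $\alpha=\theta$. There is a frequently hypercyclic function $f$ for $T_\alpha$ with
\[
M_p(f,r)\lesssim\Big(\log\frac e{1-r}\Big)^{1/\min(p,2)},
\]
and every frequently hypercyclic function satisfies the reverse estimate near $1$. In particular, the optimal growth is $\sqrt{|\log(1-r)|}$ for $p=\infty$ and $\alpha=1/2$, and it is $|\log(1-r)|$ for $p=1$ and $\alpha=0$.
\end{corollary}

\begin{proof}
Here $G(r)^\sigma\asymp\sum_{n\le1/(1-r)}1/n\asymp\log(e/(1-r))$. The majorant $\varphi=G$ is unbounded, so $V_n/n^\theta\asymp\Phi(n)\to\infty$. Theorem \ref{lower} applies.
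\end{proof}

\begin{remark}
Let $p\le1$ and $\alpha<\theta$, and let $\omega$ be a majorant. By Theorem \ref{lower}, the majorant $\omega(r)(1-r)^{\alpha-\theta}$ is admissible for the frequent hypercyclicity of $T_\alpha$ exactly when $\omega$ is unbounded. For $p=1$, this replaces the iterated logarithms of \cite{MM21,MM24} by an arbitrary unbounded factor.
\end{remark}

\noindent\textbf{Concluding remark.} For regular weights on the disc, Theorems \ref{upper} and \ref{lower} determine all admissible majorants. For arbitrary weights, Theorem \ref{transfer} reduces the whole range $2\le p\le\infty$ to $p=2$. The exponent $2$ cannot be lowered there. Indeed, for $T_0$ and $1<p<2$ the majorant $(1-r)^{1/p-1}$ is admissible, whereas every frequently hypercyclic function has $M_2(f,r)\gtrsim(1-r)^{-1/2}$ near $1$.

\end{document}
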